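\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sphere}{\mathbb{S}^{d-1}}
\newcommand{\sas}{S\alpha S}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Prob}[1]{\mathbf{P}\{#1\}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\deq}{\overset{\scriptscriptstyle\mathcal{D}}{=}}
\DeclareMathOperator{\E}{\mathbf{E}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\phi}{\varphi}
\numberwithin{equation}{section}

\begin{document}

\title{Concentration and central limit theorems for star bodies
  associated with stable distributions}
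\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  \noindent
  A symmetric $\alpha$-stable law in $\R^d$ is determined by the unit
  ball of a subspace of $L_\alpha$, which need not be convex if
  $\alpha<1$. This work shows that the thin-shell theorem and the
  central limit theorem, known for convex bodies, hold for all these
  star bodies. Consequently, after a linear change of variables, every
  symmetric stable vector conditioned on a typical subspace of
  dimension $o(\sqrt d)$ is nearly Gaussian. A counterpart of the
  Kannan--Lov\'asz--Simonovits theorem is obtained for $\alpha<1$: if
  the spectral measure is isotropic, then Lipschitz functions have
  variance of order at most $(\log d)^{2/\alpha-2}$, and this order is
  optimal. It is also proved that the Lewis ellipsoid and the
  ellipsoid of inertia are equivalent, uniformly in the dimension,
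  exactly when $\alpha>1/2$.
\end{abstract}

\tableofcontents

\section{Introduction}

The characteristic function of a symmetric $\alpha$-stable law in
$\R^d$ has the form $\phi(u)=\exp\{-\|u\|_F^\alpha\}$, where $F$ is
the unit ball of a $d$-dimensional subspace of $L_\alpha$. Molchanov
\cite{mol} expressed many characteristics of the law through this
\emph{associated star body}. For instance, the derivatives of the
stable density at the origin are moments of $F$. He also suggested
applying to stable laws the theory of isotropic bodies and
concentration of measure in high dimensions.

That theory now has definitive results for convex bodies. Klartag
\cite{kl} proved that most marginals of an isotropic convex body are
nearly Gaussian. The \emph{thin-shell} bound conjectured in
\cite{abp,bk} was established by Klartag and Lehec \cite{kll}, and
recent preprints \cite{kls1,kls2} prove the conjecture of Kannan,
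Lov\'asz and Simonovits (KLS) \cite{kls}. These results apply to $F$
if $\alpha\geq1$. For $\alpha<1$ the body $F$ is only $\alpha$-convex,
and Grupel \cite{gr} showed that the central limit theorem fails for
general $\alpha$-convex bodies. This paper shows that, for the bodies
associated with stable laws, stability can take the place of
convexity.

The results are formulated for the random vector $\eta$ whose density
is proportional to $\phi$. It differs from a uniform point of $F$ by
an independent scalar factor, see Section~\ref{sec:positions}.
Section~\ref{sec:ellipsoids} represents $\eta$ as a Gaussian vector
with a random covariance matrix. Such mixtures are a familiar tool.
Eskenazis, Nayar and Tkocz \cite{ent} applied them to sections of
$\ell_p$-balls. Barthe and Klartag \cite{bak}, in the work closest to
the present one, used them to prove the KLS bound up to logarithms for
sections of proportional dimension with $1\leq p\leq2$.

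The method rests on two properties of the random covariance matrix,
neither of which involves the dimension or the spectral measure.
Section~\ref{sec:comparison} shows that it is stochastically dominated
by a multiple of the harmonic mean of its own independent copies.
Section~\ref{sec:poincare} shows that conditioning on it leaves, on
average, at least the fraction $\alpha^2/(8+\alpha^2)$ of the variance
of any function of $\eta$. The proofs use the log-concavity and the
positive association of determinantal weights, which were exploited
for gradient fields in \cite{bs} and \cite{bu} respectively.

Section~\ref{sec:shell} deduces the thin-shell theorem: if $\eta$ is
isotropic, then $\Var\|\eta\|^2\leq K_\alpha d$ for every
$\alpha\in(0,2)$, with an explicit constant. Section~\ref{sec:clt}
translates this into a central limit theorem. While all projections of
a stable vector are again stable, its conditional law on a random
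$k$-dimensional subspace is, on average, within $6K_\alpha k^2/d$ of
the standard Gaussian law in total variation.

Section~\ref{sec:lewis} compares isotropy of $\eta$ with isotropy of
the spectral measure. The two notions agree up to constants depending
only on $\alpha$ if $\alpha>1/2$, and they do not if $\alpha\leq1/2$.

Section~\ref{sec:lip} treats Lipschitz functions for $\alpha<1$, where
no dimension-free bound is possible. If the spectral measure is
isotropic, the largest variance has order $(\log d)^{2/\alpha-2}$,
which is attained for independent components. The same holds for
isotropic $\eta$ if $\alpha>1/2$. For isotropic $\eta$ and
$\alpha\leq1/2$ our upper bound is larger by one factor $\log d$, and
we leave this gap open. The KLS theorem for convex bodies is used only
in this last section.

\section{Star bodies and their positions}
\label{sec:positions}

Throughout the paper $\alpha\in(0,2)$, and
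\[
  a=\frac{\alpha}{2}\,,\qquad \kappa=\frac{2}{\alpha}-1\,.
\]
The letters $c$ and $C$ denote positive constants that depend only on
$\alpha$ and may change from line to line. We write $\|x\|$ for the
Euclidean norm, $\|\cdot\|_\op$ and $\|\cdot\|_\HS$ for the operator
and Hilbert--Schmidt norms, and $\gamma$ for a standard Gaussian
vector in $\R^d$ independent of all other random elements. Symmetric
matrices are ordered as quadratic forms, and $\sP$ is the cone of
positive definite matrices.

Let $\xi$ be a full-dimensional symmetric $\alpha$-stable ($\sas$)
vector in $\R^d$ with density $f$. Its characteristic function is
\[
  \phi(u)=e^{-\|u\|_F^\alpha}\,,\qquad
  \|u\|_F^\alpha=\int_{\Sphere}|\langle u,z\rangle|^\alpha\sigma(dz)\,,
\]
where the \emph{spectral measure} $\sigma$ is finite and is not
concentrated on a great sub-sphere, see \cite[Th.~2.4.3]{st}. Only
even functions are integrated against $\sigma$, so we do not require
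it to be symmetric. The sets $F=\{u:\,\|u\|_F\leq1\}$ obtained in this
way are exactly the unit balls of $d$-dimensional subspaces of
$L_\alpha$, see \cite[Lemma~6.4]{kol}.

The \emph{associated vector} of $\xi$ is the random vector $\eta$ with
density $p=\phi/\int\phi$. Writing $\phi$ as a mixture of indicators
of the sets $rF$, we see that
\begin{equation}
  \label{eq:unif}
  \eta\deq\rho\,\zeta\,,
\end{equation}
where $\zeta$ is uniform in $F$ and $\rho^\alpha$ is an independent
Gamma variable with shape parameter $1+d/\alpha$. Fourier inversion
yields that
\begin{equation}
  \label{eq:inv}
  \frac{f(x)}{f(0)}=\E\cos\langle x,\eta\rangle\,,\qquad
  Q:=\E\eta\eta^\top=-\nabla^2\log f(0)\,.
\end{equation}
Thus $Q$ describes both the ellipsoid of inertia of $F$ and the
curvature of the stable density at its mode.

If $B$ is invertible, the associated vector of $B\xi$ is
$(B^\top)^{-1}\eta$. It is therefore always possible to achieve $Q=I$,
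in which case $\eta$ is called \emph{isotropic}. The spectral measure
is called \emph{isotropic} if the matrix
\[
  L(\sigma)=\int_{\Sphere}zz^\top\sigma(dz)
\]
equals $I$. This is the \emph{Lewis position} of $F$. It can also be
achieved by a linear transformation of $\xi$, see \cite{lew} for
$\alpha\geq1$ and \cite{sz} for $\alpha<1$.

\begin{example}[Independent components]
  \label{ex:iid}
  If $\sigma$ has unit masses at the basis vectors, then it is
  isotropic and $F$ is the $\ell_\alpha$-ball. The coordinates of
  $\eta$ are independent with density proportional to
  $e^{-|t|^\alpha}$, and $Q=\Gamma(3/\alpha)\Gamma(1/\alpha)^{-1}I$.
\end{example}

\section{Random ellipsoids associated with $\sas$ laws}
\label{sec:ellipsoids}

Let $\{(t_i,z_i)\}$ be a Poisson process on $(0,\infty)\times\Sphere$
with intensity $bt^{-1-a}dt\,\sigma(dz)$, where $b=a2^a/\Gamma(1-a)$,
and define
\[
  S=\sum_i t_iz_iz_i^\top\,.
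\]
The series converges almost surely, since $a<1$. The formula for the
Laplace functional of a Poisson process gives
\begin{equation}
  \label{eq:lap}
  \E e^{-\tr(SB)/2}
  =\exp\left\{-\int_{\Sphere}\langle Bz,z\rangle^a\sigma(dz)\right\}\,,
  \qquad B\geq0\,.
\end{equation}
In particular, $\E e^{-\langle Su,u\rangle/2}=\phi(u)$, so that
$\xi\deq S^{1/2}\gamma$. Furthermore, the sum of $n$ independent
copies of $S$ is distributed as $n^{2/\alpha}S$.

For a $k$-dimensional subspace $H$, let $M_H$ be the restriction of
the quadratic form $M$ to $H$, with $\det M_H=1$ if $k=0$. Integration
over $H$ shows that
\begin{equation}
  \label{eq:det}
  (2\pi)^{k/2}\E(\det S_H)^{-1/2}=\int_H\phi(u)du<\infty\,.
\end{equation}
Hence $S\in\sP$ almost surely. For a matrix $T\geq0$, let $\PP_{H,T}$
be the probability measure on $\sP$ whose density with respect to the
law of $S$ is proportional to
\[
  w_{H,T}(S)=\big(\det(S+T)_H\big)^{-1/2}\,.
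\]
If $S$ is distributed according to $\PP_{\R^d,T}$, we write
\[
  A_T=(S+T)^{-1}\,,\qquad \eta_T=A_T^{1/2}\gamma\,.
\]
The weight cancels the normalising factor of the Gaussian density.
Therefore the density of $\eta_T$ is proportional to
$\phi(u)e^{-\langle Tu,u\rangle/2}$. With $A=A_0$ we can thus assume
that
\begin{equation}
  \label{eq:mix}
  \eta=A^{1/2}\gamma\,,\qquad \E A=Q\,.
\end{equation}

If $\sigma$ is supported by finitely many points $z_1,\dots,z_N$, then
\begin{equation}
  \label{eq:finite}
  S=\sum_{i=1}^N G_iz_iz_i^\top
\end{equation}
with independent positive $a$-stable random variables $G_i$. Let
$Y_{ij}$ be independent Fr\'echet variables, that is
$\Prob{Y_{ij}\leq y}=e^{-y^{-a}}$. They belong to the normal domain of
attraction of the positive $a$-stable law. Hence, for suitable
$b_i>0$, the matrices
\begin{equation}
  \label{eq:frechet}
  S^{(m)}=\sum_{i=1}^N\sum_{j=1}^m b_im^{-1/a}Y_{ij}z_iz_i^\top
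\end{equation}
converge in distribution to $S$.

\begin{lemma}
  \label{lem:approx}
  Let $S^{(m)}$ be either the matrices (\ref{eq:frechet}), or the
  matrices constructed from spectral measures $\sigma_m$ that converge
  weakly to $\sigma$. Then the laws of $S^{(m)}$, weighted by
  $w_{H,T}$ and normalised, converge weakly on $\sP$ to $\PP_{H,T}$.
\end{lemma}
\begin{proof}
  In both cases $S^{(m)}$ converges in distribution to $S$, in the
  second one by (\ref{eq:lap}). Since $w_{H,T}$ is continuous and is
  at most $w_{H,0}$, it suffices to check that the variables
  $W_m=w_{H,0}(S^{(m)})$ are uniformly integrable for large $m$.

  In the first case choose $k$ indices $i$ for which the projections
  of $z_i$ form a basis of $H$. Then $W_m$ is bounded by a fixed
  multiple of the product of $(m^{-1/a}\max_jY_{ij})^{-1/2}$ over
  these indices. This product is integrable, and its law does not
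  depend on $m$.

  In the second case the corresponding norms converge to $\|\cdot\|_F$
  uniformly on the sphere. By (\ref{eq:det}), $\E W_m\to\E
  w_{H,0}(S)$. For non-negative variables that converge in
  distribution, this implies uniform integrability.
\end{proof}

\section{Comparison of random ellipsoids}
\label{sec:comparison}

\subsection{Stochastic domination}

For random elements of $\sP$ write $X\preceq Y$ if
$\E\Psi(X)\leq\E\Psi(Y)$ for all bounded continuous increasing
functions $\Psi$ on $\sP$. By truncation, the inequality extends to
non-negative continuous increasing functions.

\begin{theorem}
  \label{thr:order}
  \textup{(i)} If $0\leq T\leq T'$, then $A_{T'}\preceq A_T$.

  \textup{(ii)} If $S,S_1,\dots,S_n$ are independent with law
  $\PP_{H,0}$, then
  \[
    S_1+\cdots+S_n\preceq n^{2/\alpha}S\,.
  \]
  In particular, for independent copies $A_1,\dots,A_n$ of $A$,
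  \begin{equation}
    \label{eq:harm}
    A\preceq n^{\kappa}
    \left(\frac{A_1^{-1}+\cdots+A_n^{-1}}{n}\right)^{-1}.
  \end{equation}
\end{theorem}
\begin{proof}
  By Lemma~\ref{lem:approx} we may assume (\ref{eq:finite}). Let $y_i$
  be the projection of $z_i$ on $H$ and let $M=(S+T)_H$. Then
  \begin{equation}
    \label{eq:der}
    \frac{\partial\log w_{H,T}}{\partial G_i}
    =-\frac12\langle M^{-1}y_i,y_i\rangle\,,\qquad
    \frac{\partial^2\log w_{H,T}}{\partial G_i\,\partial G_j}
    =\frac12\langle M^{-1}y_i,y_j\rangle^2\geq0\,.
  \end{equation}
  Thus the weighted law of $(G_1,\dots,G_N)$ has a log-supermodular
  density with respect to a product measure. By the FKG inequality
  \cite{kr}, increasing functions are non-negatively correlated under
  such a law. Consequently, multiplying it by an increasing
  probability density makes it stochastically larger.

  The first formula in (\ref{eq:der}) shows that
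  $w_{\R^d,T'}/w_{\R^d,T}$ increases in each $G_i$. Hence $S$ is
  stochastically larger under $\PP_{\R^d,T'}$ than under
  $\PP_{\R^d,T}$. Together with $(S+T')^{-1}\leq(S+T)^{-1}$, this
  yields (i).

  For (ii), take $n$ independent unweighted copies of
  $(G_1,\dots,G_N)$ with matrices $S_1,\dots,S_n$, and compare the two
  weights
  \[
    w=\prod_{j=1}^n w_{H,0}(S_j)\,,\qquad
    w'=w_{H,0}(S_1+\cdots+S_n)\,.
  \]
  The first one is log-supermodular and makes the $S_j$ independent
  with law $\PP_{H,0}$. By stability and the homogeneity of the
  determinant, the second one gives $n^{-2/\alpha}\sum S_j$ the law
  $\PP_{H,0}$. The derivative of $\log(w'/w)$ with respect to the
  $i$th variable of the $j$th copy is
  \[
    \frac12\Big\langle\Big(\big((S_j)_H\big)^{-1}
    -\big((S_1+\cdots+S_n)_H\big)^{-1}\Big)y_i,y_i\Big\rangle\geq0\,,
  \]
  so the FKG inequality applies again. Inversion reverses the order,
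  whence (\ref{eq:harm}).
\end{proof}

\subsection{Moments}

Lieb's theorem \cite{lieb} says that $X\mapsto\tr\exp(D+\log X)$ is
concave on $\sP$ for each symmetric $D$. As observed by Tropp
\cite[Lemma~3.4]{tr}, it implies that
\begin{equation}
  \label{eq:lieb}
  \E\tr\exp\Big(\sum_j\log X_j\Big)
  \leq\tr\exp\Big(\sum_j\log\E X_j\Big)
\end{equation}
for independent integrable random elements $X_1,\dots,X_n$ of $\sP$.

\begin{theorem}
  \label{thr:moments}
  For each matrix $B\geq0$ and each integer $n\geq1$,
  \[
    \E\tr\big((BA)^n\big)\leq n^{\kappa n}\tr\big((BQ)^n\big)\,.
  \]
\end{theorem}
\begin{proof}
  By Fatou's lemma it suffices to consider invertible $B$. Put
  $X_j=B^{1/2}A_jB^{1/2}$ and $X=(n^{-1}\sum X_j^{-1})^{-1}$. The
  function $\tr((B^{1/2}AB^{1/2})^n)$ increases in $A$, so
  (\ref{eq:harm}) bounds the left-hand side by $n^{\kappa n}\E\tr
  (X^n)$. The logarithm is operator concave, whence $n\log
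  X\leq\sum\log X_j$. Since $\tr\exp$ is increasing, (\ref{eq:lieb})
  yields that
  \[
    \E\tr(X^n)\leq\tr\exp\big(n\log(B^{1/2}QB^{1/2})\big)
    =\tr\big((BQ)^n\big)\,.\qedhere
  \]
\end{proof}

Taking $B=vv^\top$ and using $\E\gamma_1^{2n}\leq n^n$, we obtain
$(\E\langle\eta,v\rangle^{2n})^{1/(2n)}\leq n^{1/\alpha}\langle
Qv,v\rangle^{1/2}$. By Markov's inequality,
\begin{equation}
  \label{eq:tail}
  \Prob{|\langle\eta,v\rangle|>t\langle Qv,v\rangle^{1/2}}
  \leq Ce^{-ct^\alpha}\,,\qquad t>0\,.
\end{equation}
If $Q=I$, the choice $B=I$ and $n=\lfloor1+\log d\rfloor$ gives
\begin{equation}
  \label{eq:op}
  \E\|A\|_\op\leq d^{1/n}n^\kappa\leq e(1+\log d)^\kappa\,.
\end{equation}

\begin{cor}
  \label{cor:norms}
  If $\eta$ is isotropic, then each convex norm $N$ on $\R^d$
  satisfies
  \[
    2^{-\kappa}\E N(\gamma)\leq\E N(\eta)
    \leq\sqrt e\,(1+\log d)^{1/\alpha-1/2}\E N(\gamma)\,.
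  \]
\end{cor}
\begin{proof}
  The expected norm of a centred Gaussian vector increases with its
  covariance matrix, so the upper bound follows from (\ref{eq:op}).

  For the lower bound note that
  \[
    \langle(X^{-1}+Y^{-1})^{-1}v,v\rangle
    =\min\{\langle Xx,x\rangle+\langle Yy,y\rangle:\;x+y=v\}
  \]
  is concave in $Y$. By (\ref{eq:harm}) with $n=2$, Jensen's
  inequality and the bound $t/(1+t)\leq\sqrt t/2$,
  \[
    I\leq2^{2/\alpha}\E(A_1^{-1}+A_2^{-1})^{-1}
    \leq2^{2/\alpha}\E(A^{-1}+I)^{-1}\leq2^\kappa\E A^{1/2}\,.
  \]
  It remains to use $\E N(\eta)\geq\E N((\E A^{1/2})\gamma)$.
\end{proof}

The maximum norm in Example~\ref{ex:iid} shows that the power of the
logarithm in Corollary~\ref{cor:norms} is optimal.

\section{Reduction of variances to the Gaussian case}
\label{sec:poincare}

\begin{theorem}
  \label{thr:var}
  Let $T\geq0$. If $g(\eta_T)$ is square integrable, then
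  \begin{equation}
    \label{eq:var}
    \Var g(\eta_T)\leq\Big(1+\frac{8}{\alpha^2}\Big)
    \E\Var\big(g(\eta_T)\mid A_T\big)\,.
  \end{equation}
\end{theorem}
\begin{proof}
  Both sides are continuous with respect to $g(\eta_T)\in L_2$, so let
  $g$ be bounded and continuous. For $M\in\sP$ define
  \[
    \Phi(M)=\E g(M^{-1/2}\gamma)\,,\qquad
    \Delta(M)=\Var g(M^{-1/2}\gamma)\,.
  \]
  These functions are bounded and smooth. By the law of total
  variance, we need to prove that
  \begin{equation}
    \label{eq:goal}
    \Var\Phi(M)\leq\frac{8}{\alpha^2}\E\Delta(M)
  \end{equation}
  for $M=S+T$ with $S$ distributed according to $\PP_{\R^d,T}$.

  After two applications of Lemma~\ref{lem:approx} we may replace $S$
  with a matrix of the form (\ref{eq:frechet}). In terms of the
  logarithms of the Fr\'echet variables, this means that
  \[
    M=M(\tau)=T+\sum_{i=1}^n e^{\tau_i}v_iv_i^\top
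  \]
  for some vectors $v_i$ that span $\R^d$, where $\tau\in\R^n$ has
  density proportional to $e^{-V}$ with
  \[
    V(\tau)=\sum_{i=1}^n(a\tau_i+e^{-a\tau_i})+h(\tau)\,,\qquad
    h(\tau)=\frac12\log\det M(\tau)\,.
  \]
  By the Cauchy--Binet formula, $\det M(\tau)$ is a polynomial in
  $e^{\tau_1},\dots,e^{\tau_n}$ with non-negative coefficients.
  Therefore $h$ is convex and increases in each variable.

  The potential $V$ is not uniformly convex, but a Hardy inequality
  compensates for this. Let $\psi$ be smooth with compact support.
  Expanding $\E(\partial_i\psi-a\psi/2)^2\geq0$, integrating by parts
  and using $\partial_ih\geq0$, we obtain
  \begin{equation}
    \label{eq:hardy}
    \E(\partial_i\psi)^2
    \geq\E\Big(\frac a2\partial_iV-\frac{a^2}{4}\Big)\psi^2
    \geq\E\Big(\frac{a^2}{4}-\frac{a^2}{2}e^{-a\tau_i}\Big)\psi^2\,.
  \end{equation}
  Let $\mathcal{L}=\sum_i(\partial_i^2-\partial_iV\,\partial_i)$. For
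  smooth compactly supported $u$, Bochner's identity and the convexity
  of $h$ give
  \begin{align*}
    \E(\mathcal{L}u)^2
    &=\E\|\nabla^2u\|_\HS^2
    +\E\langle\nabla^2V\,\nabla u,\nabla u\rangle\\
    &\geq\sum_i\E\big[(\partial_i^2u)^2
    +a^2e^{-a\tau_i}(\partial_iu)^2\big]
    \geq\frac{a^2}{4}\E\|\nabla u\|^2\,,
  \end{align*}
  where the last step is (\ref{eq:hardy}) with $\psi=\partial_iu$. The
  operator $\mathcal{L}$ is essentially self-adjoint on such
  functions, so this bound is equivalent to the Poincar\'e inequality
  with constant $4/a^2=16/\alpha^2$, see \cite[Prop.~4.8.3]{bgl}. Thus
  \begin{equation}
    \label{eq:poin}
    \Var\Phi(M(\tau))\leq\frac{16}{\alpha^2}
    \E\sum_i\big(\partial_i\Phi(M(\tau))\big)^2\,.
  \end{equation}

  Put $D=M^{1/2}\nabla\Phi(M)M^{1/2}$ and
  $y_i=e^{\tau_i/2}M^{-1/2}v_i$. Then $\sum y_iy_i^\top\leq I$, in
  particular $\|y_i\|\leq1$, and
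  \[
    \sum_i\big(\partial_i\Phi(M(\tau))\big)^2
    =\sum_i\langle Dy_i,y_i\rangle^2
    \leq\sum_i\|Dy_i\|^2\leq\|D\|_\HS^2\,.
  \]
  Differentiating the Gaussian density along the curve
  $M^{1/2}(I+sD)M^{1/2}$ at $s=0$ shows that, for fixed $M$,
  \[
    \|D\|_\HS^2
    =-\frac12\Cov\big(g(M^{-1/2}\gamma),\langle D\gamma,\gamma\rangle\big)
    \leq\frac12\big(2\Delta(M)\|D\|_\HS^2\big)^{1/2}.
  \]
  Hence $\|D\|_\HS^2\leq\Delta(M)/2$, and (\ref{eq:poin}) implies
  (\ref{eq:goal}).
\end{proof}

\begin{remark}[Sampling]
  Consider the Markov chain that alternately resamples $A$ given
  $\eta$ and $\eta$ given $A$. Its Dirichlet form is
  $\E\Var(g(\eta)\mid A)$. Thus its spectral gap is at least
  $\alpha^2/(8+\alpha^2)$ for each $F$ in each dimension.
\end{remark}

\section{Thin shells}
\label{sec:shell}

Denote
\[
  K_\alpha=2^{4/\alpha-1}\Big(1+\frac{8}{\alpha^2}\Big)\,.
\]

\begin{theorem}
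  \label{thr:shell}
  Assume that $\eta$ is isotropic. Then, for each symmetric matrix
  $B$,
  \begin{equation}
    \label{eq:quad}
    \Var\langle B\eta,\eta\rangle\leq K_\alpha\|B\|_\HS^2\,,
  \end{equation}
  in particular, $\Var\|\eta\|^2\leq K_\alpha d$. Furthermore,
  \begin{equation}
    \label{eq:gamma}
    \E e^{-s\|\eta\|^2/2}\leq(1+2K_\alpha s)^{-d/(4K_\alpha)}\,,
    \qquad s\geq0\,.
  \end{equation}
\end{theorem}
\begin{proof}
  Let $T\geq0$ and write $B=B_+-B_-$ as the difference of its positive
  and negative parts. The conditional variance of $\langle
  B\eta_T,\eta_T\rangle$ given $A_T$ is
  \[
    2\tr\big((BA_T)^2\big)
    \leq2\tr\big((B_+A_T)^2\big)+2\tr\big((B_-A_T)^2\big)\,,
  \]
  since $\tr(B_+A_TB_-A_T)\geq0$. The right-hand side increases in
  $A_T$. By Theorem~\ref{thr:order}(i) and Theorem~\ref{thr:moments},
  its expectation is at most $2^{2\kappa+1}\|B\|_\HS^2$. Now
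  Theorem~\ref{thr:var} yields that
  \begin{equation}
    \label{eq:quadT}
    \Var\langle B\eta_T,\eta_T\rangle\leq K_\alpha\|B\|_\HS^2
    \qquad\text{for all }T\geq0\,.
  \end{equation}
  The case $T=0$ is (\ref{eq:quad}).

  Let $m(s)=\E\|\eta_{sI}\|^2$. The left-hand side of (\ref{eq:gamma})
  equals $\exp\{-\frac12\int_0^sm(r)dr\}$, so it suffices to show that
  \begin{equation}
    \label{eq:m}
    m(s)\geq\frac{d}{1+2K_\alpha s}\,.
  \end{equation}
  We have $m(0)=d$ and $m'(s)=-\frac12\Var\|\eta_{sI}\|^2$. By
  (\ref{eq:quadT}), $m(s)\geq d(1-K_\alpha s/2)$, which implies
  (\ref{eq:m}) for $s\leq1/K_\alpha$.

  The integral of $\phi(ru)e^{-s\|ru\|^2/2}$ over $u\in\R^d$ is
  proportional to $r^{-d}$. Differentiation at $r=1$ gives
  \[
    sm(s)=d-\alpha\E\|\eta_{sI}\|_F^\alpha
    =d-\alpha\E|\gamma_1|^\alpha\,
    \E\int_{\Sphere}\langle A_{sI}z,z\rangle^a\sigma(dz)\,.
  \]
  This expression increases in $s$ by Theorem~\ref{thr:order}(i). Thus
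  $sm(s)\geq d/(2K_\alpha)$ for $s\geq1/K_\alpha$, and (\ref{eq:m})
  holds in this range too.
\end{proof}

\begin{cor}
  Let $\zeta$ be uniformly distributed in the unit ball of a
  $d$-dimensional subspace of $L_\alpha$. If $\E\zeta\zeta^\top=I$,
  then $\Var\|\zeta\|^2\leq K_\alpha d$.
\end{cor}
\begin{proof}
  By (\ref{eq:unif}), a multiple of $\eta$ is isotropic, and
  \[
    \frac{\E\|\zeta\|^4}{(\E\|\zeta\|^2)^2}
    \leq\frac{\E\rho^4}{(\E\rho^2)^2}\,
    \frac{\E\|\zeta\|^4}{(\E\|\zeta\|^2)^2}
    =\frac{\E\|\eta\|^4}{(\E\|\eta\|^2)^2}\leq1+\frac{K_\alpha}{d}\,.
    \qedhere
  \]
\end{proof}

\begin{example}[Independent components]
  For the isotropic multiple of $\eta$ from Example~\ref{ex:iid},
  \[
    \Var\|\eta\|^2=\left(\frac{\Gamma(5/\alpha)\Gamma(1/\alpha)}
      {\Gamma(3/\alpha)^2}-1\right)d\,.
  \]
  Hence the order $d$ in Theorem~\ref{thr:shell} is optimal, and the
  constant has to grow exponentially in $1/\alpha$.
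\end{example}

\section{Conditional distributions of $\sas$ vectors}
\label{sec:clt}

Assume in this section that $\eta$ is isotropic, equivalently,
$\nabla^2\log f(0)=-I$. Let $H$ be a subspace of dimension $k$ with
$1\leq k<d$. The conditional law of $\xi$, given that its projection
on $H^\perp$ vanishes, has density $f_H=f/\int_Hf$ on $H$. Denote by
$p_H$ the density of the projection of $\eta$ on $H$ and by $\gamma_H$
the standard Gaussian density on $H$.

By (\ref{eq:inv}), (\ref{eq:mix}) and Jensen's inequality,
\begin{equation}
  \label{eq:jensen}
  \frac{f(x)}{f(0)}=\E e^{-\langle Ax,x\rangle/2}\geq e^{-\|x\|^2/2}\,.
\end{equation}
Both $\int_Hf$ and $p_H(0)$ can be calculated conditionally on $A$,
which shows that
\begin{equation}
  \label{eq:R}
  R(H):=\frac{1}{(2\pi)^{k/2}}\int_H\frac{f(x)}{f(0)}dx
  =(2\pi)^{k/2}\int_{H^\perp}p(u)du\,.
\end{equation}
Thus $R(H)$ is proportional to the volume of the section $F\cap
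H^\perp$, and $R(H)\geq1$ by (\ref{eq:jensen}). Below $dH$ denotes the
rotation invariant probability measure on the family of
$k$-dimensional subspaces.

\begin{theorem}
  \label{thr:clt}
  For each $H$,
  \begin{equation}
    \label{eq:point}
    f_H\geq\frac{\gamma_H}{R(H)}\,,\qquad
    \sup_H|p_H-\gamma_H|=(R(H)-1)\gamma_H(0)\,.
  \end{equation}
  If $k\leq d/(4K_\alpha)$, then
  \begin{equation}
    \label{eq:avR}
    \int R(H)\,dH\leq\exp\{6K_\alpha k^2/d\}\,.
  \end{equation}
  Consequently, for all $k$ the total variation distance satisfies
  \[
    \int d_{\mathrm{TV}}(f_H,\gamma_H)\,dH\leq\frac{6K_\alpha k^2}{d}\,.
  \]
\end{theorem}
\begin{proof}
  The first part of (\ref{eq:point}) is (\ref{eq:jensen}). For the
  second part, the Fourier transform of $p_H-\gamma_H$ is non-negative
  by (\ref{eq:jensen}) and integrable by (\ref{eq:R}). Hence the
  supremum is attained at the origin, where its value is given by
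  (\ref{eq:R}).

  In polar coordinates, the average of $\int_{H^\perp}p$ over $H$
  equals $\E\|\eta\|^{-k}$ times a factor that depends only on $d$ and
  $k$. Identifying this factor from the standard Gaussian density, we
  find
  \begin{equation}
    \label{eq:neg}
    \int R(H)\,dH=\frac{\E\|\eta\|^{-k}}{\E\|\gamma\|^{-k}}
    \leq d^{k/2}\E\|\eta\|^{-k}\,.
  \end{equation}
  Put $\beta=d/(4K_\alpha)$ and $r=k/2\leq\beta/2$. Integration of
  (\ref{eq:gamma}) against $s^{r-1}ds$ gives
  \[
    d^{r}\E\|\eta\|^{-2r}\leq\beta^r\,\frac{\Gamma(\beta-r)}{\Gamma(\beta)}\,.
  \]
  Since $(\log\Gamma)'(x)\geq\log x-1/x$, the logarithm of the
  right-hand side is at most
  \[
    r\Big(\log\frac{\beta}{\beta-r}+\frac{1}{\beta-r}\Big)
    \leq\frac{2r(r+1)}{\beta}\leq\frac{6K_\alpha k^2}{d}\,.
  \]
  This proves (\ref{eq:avR}). Finally,
  $d_{\mathrm{TV}}(f_H,\gamma_H)\leq1-1/R(H)\leq\log R(H)$, and
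  Jensen's inequality applies. If $k>d/(4K_\alpha)$, the last claim is
  trivial.
\end{proof}

Therefore, for $k=o(\sqrt d)$ and most subspaces, the conditional law
of $\xi$ is a mixture in which the standard Gaussian law has weight
$1-o(1)$. The weight $1/R(H)$ is the largest possible, since the first
bound in (\ref{eq:point}) is attained at the origin.

\begin{example}[Sub-Gaussian laws]
  If $F$ is a Euclidean ball, then $R(H)$ does not depend on $H$. With
  $\ell(x)=\log\Gamma(x/\alpha)-\log\Gamma(x/2)$, the equality in
  (\ref{eq:neg}) becomes
  \[
    \log R(H)=\ell(d-k)+\frac k2\ell(d+2)-\Big(1+\frac k2\Big)\ell(d)\,.
  \]
  Since $\ell''(x)\sim(1/\alpha-1/2)/x$ as $x\to\infty$, we obtain
  $\log R(H)\geq ck^2/d$ for large $d$ and $k\leq d/2$. Thus the order
  $k^2/d$ in (\ref{eq:avR}) cannot be improved.
\end{example}

\section{The spectral measure and the ellipsoid of inertia}
\label{sec:lewis}

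\subsection{One-dimensional marginals}

For a unit vector $z$ denote $q_z=\langle Az,z\rangle$, and let $p_z$
be the density of $\langle\eta,z\rangle$. No isotropy is assumed in
this subsection.

\begin{lemma}
  \label{lem:neg}
  For all $t\in\R$,
  \begin{equation}
    \label{eq:pz}
    p_z(t)\geq\tfrac12\,p_z(0)\exp\{-Ct^2/\langle Qz,z\rangle\}\,.
  \end{equation}
  If $\alpha>1/2$, then $\E q_z^{a-1}\leq C\langle Qz,z\rangle^{a-1}$.
\end{lemma}
\begin{proof}
  Let $H=z^\perp$ and $X=1/\langle S^{-1}z,z\rangle$, where $S$ has
  law $\PP_{H,0}$. Since $\det S=X\det S_H$, the law $\PP_{\R^d,0}$ is
  obtained from $\PP_{H,0}$ by weighting with $X^{-1/2}$. Hence
  \begin{equation}
    \label{eq:X}
    \E q_z^r=\frac{\E X^{-r-1/2}}{\E X^{-1/2}}\,,\qquad
    \frac{p_z(t)}{p_z(0)}=\E e^{-t^2X/2}\,.
  \end{equation}
  As a function of $S$, the variable $X$ is increasing and homogeneous
  of degree one. By Theorem~\ref{thr:order}(ii), $n^{1/a}X$
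  stochastically dominates the maximum of $n$ independent copies of
  $X$, that is
  \[
    \Prob{X\leq n^{-1/a}t}\leq\Prob{X\leq t}^n\,,\qquad t>0,\;n\geq1\,.
  \]
  If $m$ is a median of $X$, it follows that
  \[
    \Prob{X<n^{-1/a}m}\leq2^{-n}\,,\qquad
    \Prob{X>n^{1/a}m}\leq1-2^{-1/n}\leq\frac1n\,.
  \]
  Thus, for each $s<a$, the ratio $\E X^s/m^s$ lies between two
  positive constants that depend only on $\alpha$ and $s$.

  By (\ref{eq:X}), $\E q_z^r$ is comparable to $m^{-r}$ whenever
  $r>-a-1/2$. The value $r=1$ shows that $m$ is comparable to
  $1/\langle Qz,z\rangle$, and (\ref{eq:pz}) follows. The value
  $r=a-1$ is admissible if $\alpha>1/2$.
\end{proof}

\subsection{Comparison of the two positions}

Write $\lambda_{\min}$ and $\lambda_{\max}$ for the extreme
eigenvalues of a symmetric matrix.

\begin{theorem}
  \label{thr:lewis}
  For each $\alpha\in(0,2)$,
  \begin{equation}
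    \label{eq:upper}
    \lambda_{\max}(Q)\leq C\lambda_{\min}(L(\sigma))^{-2/\alpha}\,.
  \end{equation}
  If $\alpha>1/2$, then also $\lambda_{\min}(Q)\geq
  c\lambda_{\max}(L(\sigma))^{-2/\alpha}$. In particular, $cI\leq
  Q\leq CI$ for each isotropic spectral measure if $\alpha>1/2$.
\end{theorem}
\begin{proof}
  For a unit vector $v$ and $S=\sum t_iz_iz_i^\top$ we have
  \[
    \langle S^{-1}v,v\rangle=\sum_it_i\langle S^{-1}v,z_i\rangle^2\,,
    \qquad
    1\leq\sum_it_i|\langle S^{-1}v,z_i\rangle\langle v,z_i\rangle|\,.
  \]
  Multiply both relations by $(\det S)^{-1/2}$ and take expectations
  using the Mecke formula \cite[Th.~4.1]{lp}. If $q=\langle
  S^{-1}z,z\rangle$, then adding the point $(t,z)$ multiplies $\det S$
  by $1+tq$ and divides $\langle S^{-1}v,z\rangle$ by $1+tq$.
  Integration over $t$ therefore yields that
  \begin{align}
    \label{eq:mecke1}
    \langle Qv,v\rangle
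    &=c_1\int_{\Sphere}\E\big[\langle Av,z\rangle^2q_z^{a-1}\big]\sigma(dz)\,,\\
    \label{eq:mecke2}
    1&\leq c_2\int_{\Sphere}|\langle v,z\rangle|\,
    \E\big[|\langle Av,z\rangle|\,q_z^{a-1}\big]\sigma(dz)\,,
  \end{align}
  where $c_1=b\int_0^\infty t^{-a}(1+t)^{-5/2}dt$ and
  $c_2=b\int_0^\infty t^{-a}(1+t)^{-3/2}dt$.

  Let $Qv=\lambda v$ with $\lambda=\lambda_{\max}(Q)$. By the
  Cauchy--Schwarz and Jensen inequalities,
  \[
    \lambda^2\langle v,z\rangle^2=(\E\langle Av,z\rangle)^2
    \leq\E\big[\langle Av,z\rangle^2q_z^{a-1}\big]\E q_z^{1-a}
    \leq\lambda^{1-a}\E\big[\langle Av,z\rangle^2q_z^{a-1}\big]\,.
  \]
  Integrating and using (\ref{eq:mecke1}), we get $\lambda^a\langle
  L(\sigma)v,v\rangle\leq1/c_1$, which proves (\ref{eq:upper}).

  Now let $\alpha>1/2$ and $Qv=\mu v$ with $\mu=\lambda_{\min}(Q)$.
  Lemma~\ref{lem:neg} gives $\E q_z^{a-1}\leq C\mu^{a-1}$. Apply the
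  Cauchy--Schwarz inequality to (\ref{eq:mecke2}) and use
  (\ref{eq:mecke1}) to obtain
  \[
    1\leq\frac{c_2^2}{c_1}\,\mu\int_{\Sphere}
    \langle v,z\rangle^2\E q_z^{a-1}\,\sigma(dz)
    \leq C\mu^a\lambda_{\max}(L(\sigma))\,.\qedhere
  \]
\end{proof}

\begin{example}[Failure for $\alpha\leq1/2$]
  In $\R^{n+1}$ with coordinates $u_0,\dots,u_n$ consider
  \[
    \|u\|_F^\alpha=\frac12\sum_{j=1}^n
    \Big(\Big|u_j+\frac{u_0}{\sqrt n}\Big|^\alpha
    +\Big|u_j-\frac{u_0}{\sqrt n}\Big|^\alpha\Big)\,.
  \]
  Then $L(\sigma)=(1+1/n)^{a-1}I$, so $\sigma$ is isotropic up to a
  factor that tends to one. For $z=e_0$ we have
  $p_z(1)/p_z(0)=r(n^{-1/2})^n$, where, with
  $\psi(x)=e^{-|x|^\alpha/2}$,
  \[
    r(\delta)=\frac{\int\psi(x+\delta)\psi(x-\delta)dx}{\int\psi(x)^2dx}
    =\frac{\int\cos(2\delta y)\hat\psi(y)^2dy}{\int\hat\psi(y)^2dy}\,.
  \]
  The Fourier transform $\hat\psi$ is a multiple of a stable density,
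  and so has order $|y|^{-1-\alpha}$ at infinity. If $\alpha\leq1/2$,
  then $\int y^2\hat\psi(y)^2dy=\infty$, whence
  $(1-r(\delta))/\delta^2\to\infty$ as $\delta\to0$ by Fatou's lemma.
  Thus $p_z(1)/p_z(0)\to0$ as $n\to\infty$, and (\ref{eq:pz}) implies
  that $\langle Qe_0,e_0\rangle\to0$.
\end{example}

\section{Lipschitz functions}
\label{sec:lip}

The KLS theorem \cite{kls1,kls2} states that there is an absolute
constant $C_0$ such that
\begin{equation}
  \label{eq:kls}
  \Var g(X)\leq C_0\|\Cov X\|_\op\,\E\|\nabla g(X)\|^2
\end{equation}
for each random vector $X$ with a log-concave density and each
Lipschitz function $g$. It applies to $\eta$ if $\alpha\geq1$. For
$\alpha<1$ it can be applied after representing $F$ through random
convex bodies associated with Cauchy laws.

\begin{theorem}
  \label{thr:lip}
  Let $\alpha\in(0,1)$ and let $g$ be $1$-Lipschitz on $\R^d$. If the
  spectral measure is isotropic, then
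  \begin{equation}
    \label{eq:lip}
    \Var g(\eta)\leq C(1+\log d)^{2/\alpha-2}\,.
  \end{equation}
  If instead $\eta$ is isotropic, then (\ref{eq:lip}) holds for
  $\alpha>1/2$, while for $\alpha\leq1/2$ it holds with the exponent
  $2/\alpha-1$.
\end{theorem}
\begin{proof}
  Assume that $\sigma$ is isotropic, so that its total mass is $d$.
  Let $\{(s_i,z_i)\}$ be a Poisson process with intensity
  \[
    \Lambda(ds,dz)=\frac{\alpha}{\Gamma(1-\alpha)}\,
    s^{-1-\alpha}ds\,\sigma(dz)\,,
  \]
  and let $\nu=\sum s_i\delta_{z_i}$. This finite random measure
  satisfies $\E e^{-\int h\,d\nu}=e^{-\int h^\alpha d\sigma}$ for
  $h\geq0$. Given $\nu$, construct $S$ as in
  Section~\ref{sec:ellipsoids} for the characteristic exponent $1$ and
  the spectral measure $\nu$. The unconditional law of $S$ then
  satisfies (\ref{eq:lap}). In particular, $\nu$ is almost surely not
  concentrated on a great sub-sphere.

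  Weight the joint law of the Poisson process and $S$ by $(\det
  S)^{-1/2}$, and put $A=S^{-1}$ and $\eta=A^{1/2}\gamma$. This agrees
  with (\ref{eq:mix}). The joint law of the point process and $\eta$
  has density proportional to $\exp\{-\int|\langle
  u,z\rangle|\nu(dz)\}$ with respect to the product of the Poisson law
  and $du$. Hence
  \begin{itemize}
  \item[(a)] given $\nu$, the vector $\eta$ is the associated vector
    of the Cauchy law with spectral measure $\nu$, and so has a
    log-concave density;
  \item[(b)] given $\eta$, the points $(s_i,z_i)$ form a Poisson
    process with intensity
    $\Lambda_\eta(ds,dz)=e^{-s|\langle\eta,z\rangle|}\Lambda(ds,dz)$.
  \end{itemize}
  Since $\eta$ and $\nu$ are conditionally independent given $A$,
  \[
    \E\Var(g(\eta)\mid A)=\E\Var(g(\eta)\mid A,\nu)
    \leq\E\Var(g(\eta)\mid\nu)\,.
  \]
  Apply Theorem~\ref{thr:var}, and then (\ref{eq:kls}) and
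  (\ref{eq:upper}) to the conditional law from (a). This gives
  \begin{equation}
    \label{eq:reduce}
    \Var g(\eta)\leq C\E\lambda^{-2}\,,\qquad
    \lambda=\lambda_{\min}(L(\nu))\,.
  \end{equation}

  The lower tail of $\lambda$ is estimated by the matrix Chernoff
  method of \cite{tr}. For $\theta>0$ we claim that
  \begin{equation}
    \label{eq:chernoff}
    \E\big[\tr e^{-\theta L(\nu)}\mid\eta\big]
    \leq\tr\exp\left\{-\int(1-e^{-\theta s})zz^\top
      \Lambda_\eta(ds,dz)\right\}.
  \end{equation}
  Indeed, (\ref{eq:lieb}) and $\log X\leq X-I$ imply that
  \[
    \E\tr e^{-\theta(Z_1+\cdots+Z_n)}
    \leq\tr\exp\{n(\E e^{-\theta Z_1}-I)\}
  \]
  for i.i.d.\ matrices $Z_j\geq0$, while $e^{-\theta
    szz^\top}-I=-(1-e^{-\theta s})zz^\top$. The binomial approximation
  of a Poisson process now proves (\ref{eq:chernoff}) for the finitely
  many points with $s>\varepsilon$. It remains to let
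  $\varepsilon\downarrow0$, noting that both sides are bounded by $d$.

  The matrix integral in (\ref{eq:chernoff}) equals
  \[
    \int_{\Sphere}\big((\theta+|\langle\eta,z\rangle|)^\alpha
    -|\langle\eta,z\rangle|^\alpha\big)zz^\top\sigma(dz)\,.
  \]
  Its scalar factor is at least $(2^\alpha-1)\theta^\alpha$ if
  $|\langle\eta,z\rangle|\leq\theta$. Put $\delta=(2^\alpha-1)/4$.
  Since $L(\sigma)=I$, the integral is at least $2\delta\theta^\alpha
  I$ on the event
  \[
    \Omega_\theta=\big\{\sigma(\{z:\;|\langle\eta,z\rangle|>\theta\})
    \leq1/2\big\}\,.
  \]
  By (\ref{eq:upper}) we have $Q\leq CI$, so (\ref{eq:tail}) and
  Markov's inequality show that $\Omega_\theta$ fails with probability
  at most $Cde^{-c\theta^\alpha}$. On $\Omega_\theta$, inequality
  (\ref{eq:chernoff}) gives $\E[e^{-\theta\lambda}\mid\eta]\leq
  de^{-2\delta\theta^\alpha}$. Therefore
  \[
    \Prob{\lambda\leq\delta\theta^{\alpha-1}}
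    \leq de^{-\delta\theta^\alpha}+Cde^{-c\theta^\alpha}\,,
    \qquad\theta>0\,.
  \]
  Integration of this bound over $\theta^\alpha\geq C(1+\log d)$
  yields $\E\lambda^{-2}\leq C(1+\log d)^{2(1-\alpha)/\alpha}$. In
  view of (\ref{eq:reduce}), this proves (\ref{eq:lip}).

  Assume now that $\eta$ is isotropic. Choose $B$ such that $B\xi$ has
  an isotropic spectral measure, and let $\eta'=(B^\top)^{-1}\eta$. If
  $\alpha>1/2$, then the covariance matrix $(BB^\top)^{-1}$ of $\eta'$
  is at least $cI$ by Theorem~\ref{thr:lewis}. Hence
  $g(\eta)=g(B^\top\eta')$ is a $C$-Lipschitz function of $\eta'$, and
  (\ref{eq:lip}) applies. For arbitrary $\alpha$, the Gaussian
  Poincar\'e inequality gives $\Var(g(\eta)\mid A)\leq\|A\|_\op$, and
  the last claim follows from Theorem~\ref{thr:var} and (\ref{eq:op}).
\end{proof}

\begin{example}[Independent components]
  In Example~\ref{ex:iid} take $g(u)=\max_i|u_i|$. By classical
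  extreme value theory, $g(\eta)$, suitably centred and divided by
  $(\log d)^{1/\alpha-1}$, converges in distribution to a non-zero
  multiple of a Gumbel variable. By Fatou's lemma, $\Var g(\eta)\geq
  c(\log d)^{2/\alpha-2}$ for large $d$. Here $\sigma$ is isotropic,
  and so is a multiple of $\eta$ that depends only on $\alpha$. Thus
  the exponent in (\ref{eq:lip}) cannot be decreased for any
  $\alpha\in(0,1)$ in either position.
\end{example}

\end{document}
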